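# Finite and stable criteria for accessible coherence in driven open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum dynamics is non-coherence-generating-and-detecting (NCGD) if the coherence it creates never affects the populations. García Díaz et al. showed that $d(d-1)$ conditions on the generator decide this property in dimension $d$, provided that the generator is constant and the conditions hold exactly. We remove both provisos. For analytic time-dependent generators we give a criterion with at most $d(d-1)$ conditions, and we show by a qubit example that the published time-dependent criterion is incorrect. Our main result is a stability theorem: a generator with $r$ bounded derivatives that violates NCGD by $\varepsilon$ lies within $O(\varepsilon^{1/(d^2-d+1+2/r)})$ of an exactly NCGD generator. For semigroups the exponent is $1/(d^2-d+1)$, and $d(d-1)$ tests on populations suffice. The approximation preserves Lindblad form, and both exponents are optimal in every dimension.

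## 1 Introduction

Superpositions are a resource in many quantum technologies [1], but they can be exploited only if the dynamics later converts them into measurable populations. Smirne et al. [2] called a dynamics that never does so NCGD. For Markovian processes they related this property to the classicality of sequential measurements. The relation was later generalized [3, 4], compared with commutativity conditions [5] and probed in an optical quantum walk [6]. More recent work treats dephasing processes [7], classical reductions of quantum dynamics [8] and quasiprobabilities [9].

The closest earlier work is that of García Díaz et al. [10], who reduced NCGD for a constant generator to $d(d-1)$ matrix equations. For time-dependent generators they stated an uncountable family of conditions on arbitrarily many times. Two questions remain, and to our knowledge the subsequent literature answers neither. Is there a finite criterion for driven systems? And what follows if a dynamics passes the NCGD test only approximately, which is all that an experiment can establish?

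Here we answer both. The finite criterion contains the theorem of Ref. [10] as a special case, and it shortens that theorem whenever the generating or detecting part of the generator has rank above one. Our main result bounds the distance from an approximately NCGD generator to an exactly NCGD one, with the optimal exponent for every dimension and every finite order of smoothness.

Several tools are classical. We use the Nakajima–Zwanzig memory kernel [11] and the invariant subspaces of Kalman and Sarason [12, 13]. The finite criterion adapts the rank argument of Silverman and Meadows [14]. For constant control systems, Boley and Lu [15] related the distance from uncontrollability to the singular values of the controllability matrix, an idea that we use as well. The new steps are a construction of nested subspaces that respects time ordering, and pulse sequences showing that it is optimal.

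Section 2 fixes the setting, Sec. 3 states the results and Sec. 4 applies them to a driven qubit. The proofs are in the appendices.

## 2 Background

### 2.1 Open quantum systems

Let $\mathcal B$ be the real space of Hermitian operators on $\mathbb C^d$, $d\ge2$, with inner product $(X|Y)=\operatorname{Tr}XY$. We write $\|\cdot\|$ for the associated norm and for the induced operator norm. A *generator* is a linear map on $\mathcal B$ with traceless outputs. It has the form [16]

$$
\mathcal L[\rho]=-i[H,\rho]+\sum_{i,j=1}^{d^2-1}D_{ij}\Big(F_i\rho F_j^\dagger-\tfrac12\{F_j^\dagger F_i,\rho\}\Big),
$$

where the $F_i$ are orthonormal and traceless and $D$ is Hermitian. The generator is of Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) form if $D\ge0$.

We measure time in units of the duration of the process, so that $t\in[0,1]$. Time-dependent generators are assumed bounded and continuous except at finitely many times. The propagator $\mathcal E(t,s)$ of $\dot\rho=\mathcal L(t)[\rho]$ is invertible, and we define it for both orders of $t$ and $s$.

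### 2.2 Non-coherence-generating-and-detecting dynamics

A fixed basis splits $\mathcal B$ into populations $\mathcal B_p$ (diagonal operators) and coherences $\mathcal B_c$ (operators with zero diagonal). Throughout,

$$
\ell=\dim\mathcal B_c=d(d-1).
$$

Subscripts denote blocks. Thus $\mathcal L_{cp}:\mathcal B_p\to\mathcal B_c$ generates coherence and $\mathcal L_{pc}$ detects it. The block $T(t,s)=\mathcal E_{pp}(t,s)$ is the transition matrix between basis states. The effect of an unread measurement at an intermediate time is

$$
V(t_3,t_2,t_1)=T(t_3,t_1)-T(t_3,t_2)T(t_2,t_1)=\mathcal E_{pc}(t_3,t_2)\,\mathcal E_{cp}(t_2,t_1).
$$

**Definition 1.** The *violation* of a dynamics is

$$
\varepsilon=\max_{0\le t_1\le t_2\le t_3\le1}\|V(t_3,t_2,t_1)\|.
$$

The dynamics is NCGD [2] if $\varepsilon=0$, and coherence-generating-and-detecting (CGD) otherwise.

In this notation, Theorem 2 of Ref. [10] says that a constant generator is NCGD if and only if $\mathcal L_{pc}\mathcal L_{cc}^j\mathcal L_{cp}=0$ for $0\le j<\ell$.

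## 3 Characterizing NCGD dynamics

For a driven system, the powers of $\mathcal L_{cc}$ must be replaced by powers of a covariant derivative. Define

$$
\Gamma_j(t)=\mathcal L_{pc}(t)\Big(\mathcal L_{cc}(t)-\frac{d}{dt}\Big)^{j}\mathcal L_{cp}(t).
$$

Let $k_g$ and $k_d$ be the maximal ranks over $t$ of $\mathcal L_{cp}(t)$ and $\mathcal L_{pc}(t)$. If either is zero the dynamics is trivially NCGD. Otherwise $1\le k_g\le d$ and $1\le k_d\le d-1$.

**Theorem 2.** *Let $\mathcal L(t)$ be analytic on $[0,1]$ with $k_g,k_d\ge1$, and put $J=\ell+1-k_g-k_d$. Then*

$$
\text{NCGD}\iff\Gamma_j\equiv0\quad\text{for } j=0,\dots,J .
$$

*For every $d$ and every possible pair of ranks, there is a constant GKSL generator that satisfies all of these conditions except the last.*

The proof is in Appendix A. There are at most $d(d-1)$ conditions. Each involves a single time, and none requires solving the master equation.

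If the generator is periodic with harmonics of order at most $m$, then $\Gamma_j$ is a trigonometric polynomial of degree at most $m(j+2)$. The criterion then becomes a finite list of algebraic equations.

**Corollary 3.** *Such a periodic generator is NCGD if and only if, for each $j\le J$, $\Gamma_j$ vanishes at $2m(j+2)+1$ instants that are distinct modulo the period.*

Our main result concerns dynamics that are only approximately NCGD.

**Theorem 4.** *Fix $d\ge2$, an integer $r\ge1$ and $M>0$. Consider the $C^r$ generators with $\|d^j\mathcal L/dt^j\|\le M$ for $0\le j\le r$, and put*

$$
\alpha=\frac{1}{d^2-d+1+2/r}.
$$

*There are constants $C,\kappa>0$, depending only on $d$, $r$ and $M$, with the following properties.*

*(a) For every generator $\mathcal L$ in this class there is an NCGD generator $\mathcal L'$, with at most $\ell$ discontinuities, such that*

$$
\sup_t\|\mathcal L(t)-\mathcal L'(t)\|\le C\varepsilon^{\alpha}.
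$$

*If $\mathcal L$ is GKSL, then $\mathcal L'$ can be chosen GKSL.*

*(b) The class contains GKSL generators $\mathcal L$ with arbitrarily small $\varepsilon>0$ such that every NCGD generator $\mathcal L'$, GKSL or not, satisfies*

$$
\sup_t\|\mathcal L(t)-\mathcal L'(t)\|\ge\kappa\,\varepsilon^{\alpha}.
$$

The proof is in Appendix B. The hypothesis of (a) involves only populations, while the conclusion controls the full generator, and hence all propagators.

The exponent has a simple interpretation. Coherence can be generated, passed through all $\ell$ directions of $\mathcal B_c$ and detected in $\ell+1$ steps, each of strength $\delta$. The first and last steps can also be made as short as $\delta^{1/r}$. The resulting violation is $\delta^{\ell+1+2/r}$, and (a) says that no dynamics can conceal its distance from NCGD more effectively.

For semigroups, the approximation can be chosen constant and finitely many tests suffice.

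**Theorem 5.** *Let $\mathcal L$ be constant and let $\tau>0$ satisfy $\tau\|\mathcal L\|\le1/2$. Write $T_n=(e^{n\tau\mathcal L})_{pp}$ and*

$$
\varepsilon_\tau=\max_{1\le n\le\ell}\|T_{n+1}-T_nT_1\|.
$$

*There is a constant NCGD generator $\mathcal L'$, which is GKSL if $\mathcal L$ is, such that*

$$
\tau\|\mathcal L-\mathcal L'\|\le C_d\,\varepsilon_\tau^{1/(d^2-d+1)} .
$$

*In particular, $\mathcal L$ is NCGD if and only if $\varepsilon_\tau=0$. Even for GKSL generators, the exponent cannot be increased and the test $n=\ell$ cannot be omitted.*

The proof is in Appendix C. The $d(d-1)$ conditions of Ref. [10], which presuppose knowledge of the generator, can therefore be replaced by the same number of directly measurable ones.

## 4 (N)CGD dynamics for driven qubits

Take the eigenbasis of $\sigma_z$ as the reference basis. Write the Bloch vector as $(\xi,z)$ with $\xi\in\mathbb R^2$, and let

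$$
u(\theta)=(\cos\theta,\sin\theta),\qquad v(\theta)=(-\sin\theta,\cos\theta).
$$

Consider an analytic generator on an interval where $\mathcal L_{cp}$ and $\mathcal L_{pc}$ are both nonzero. The condition $\Gamma_0=0$ says that coherence is generated along a single direction $u(\theta(t))$ and detected along $v(\theta(t))$. The only other condition, $\Gamma_1=0$, then reads

$$
\dot\theta=v\cdot\mathcal L_{cc}\,u .
$$

The generating direction must therefore rotate together with the coherences already present.

As an example, let $\mathsf R$ be the rotation by $\pi/2$ and consider

$$
\dot\xi=(\omega\mathsf R-\gamma)\xi+\lambda z\,u(\theta(t)),\qquad
\dot z=-\gamma z+\lambda\,v(\theta(t))\cdot\xi ,
$$

with $\lambda>0$. In the normalized Pauli basis, a real matrix $D$ contributes $D-\operatorname{Tr}D$ to the Bloch matrix, and $H$ supplies the antisymmetric part. Here $D$ has eigenvalues $\gamma/2$ and $\gamma/2\pm\lambda/\sqrt2$, so the generator is GKSL for $\gamma\ge\sqrt2\lambda$. By the condition above, it is NCGD exactly when $\dot\theta=\omega$.

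Choose $\theta=\omega t$ with $\omega\neq0$. In this case NCGD can also be seen directly. For a diagonal initial state, $\xi(t)$ stays parallel to $u(\omega t)$, so $z(t)=e^{-\gamma(t-s)}z(s)$ and the transition matrices compose. Nevertheless,

$$
\mathcal L_{pc}(t_2)\,\mathcal L_{cp}(t_1)[\sigma_z]=-\lambda^2\sin\big(\omega(t_2-t_1)\big)\,\sigma_z\not\equiv0 .
$$

Theorem 3 and Corollary 5 of Ref. [10] assert that this product vanishes for every analytic NCGD generator, so they do not hold as stated. The argument there expands adjacent propagators in the lengths of their intervals, which gives information only when all the times coalesce. The sufficiency part of that theorem and the result for constant generators are unaffected.

The example also shows that the constant-generator test cannot be applied instant by instant. For $\dot\theta=\omega\ne0$ every frozen generator is CGD, yet the dynamics is NCGD. For $\omega=0$ and $\dot\theta\neq0$ the opposite is true.

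For qubits, the optimal stability exponent is $r/(3r+2)$ under driving and $1/3$ for semigroups.

## 5 Conclusion

At most $d(d-1)$ conditions decide NCGD for any analytic generator. The property is also stable: a small violation implies closeness to an exactly NCGD generator, with exponents that we have determined exactly. Since these exponents are of order $1/d^2$, certifying such closeness in high dimension can require very precise data.

We have not optimized the constants, and those of Theorem 4 depend on the duration of the process through $M$. Our extremal examples contain depolarizing noise. Whether noise of low rank allows better exponents remains open.

## A Proof of Theorem 2

### A.1 General remarks

Let $U(t,s)$ be the propagator on $\mathcal B_c$ generated by $\mathcal L_{cc}(t)$ alone. Put

$$
f(t)=\mathcal L_{pc}(t)U(t,0),\qquad g(s)=U(0,s)\mathcal L_{cp}(s).
$$

The memory kernel is

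$$
K(t,s)=f(t)g(s)=\mathcal L_{pc}(t)U(t,s)\mathcal L_{cp}(s).
$$

Differentiating in $u$ and using the forward and backward equations for $\mathcal E$, we find

$$
\begin{aligned}
X(u,a)&:=U(0,u)\,\mathcal E_{cp}(u,a)=\int_a^u g(s)T(s,a)\,ds,\\
Y(b,u)&:=\mathcal E_{pc}(b,u)\,U(u,0)=\int_u^b T(b,t)f(t)\,dt .
\end{aligned}\tag{1}
$$

Consequently,

$$
V(b,u,a)=Y(b,u)X(u,a)=\int_u^b\!dt\int_a^u\!ds\;T(b,t)K(t,s)T(s,a).\tag{2}
$$

**Lemma 6.** *For $a\le u\le v\le b$,*

$$
\|Y(b,v)X(u,a)\|\le C\varepsilon,
$$

*where $C$ depends only on $\sup_t\|\mathcal L(t)\|$. Moreover, the dynamics is NCGD if and only if $K(t,s)=0$ for all continuity points $s<t$ of $\mathcal L$.*

*Proof.* For $s\ge u$, insert $T(s,a)=T(s,u)T(u,a)+V(s,u,a)$ into Eq. (1). This gives

$$
X(v,a)=X(u,a)+X(v,u)T(u,a)+\int_u^v g(s)V(s,u,a)\,ds .
$$

Multiplying on the left by $Y(b,v)$ yields

$$
Y(b,v)X(u,a)=V(b,v,a)-V(b,v,u)T(u,a)-Y(b,v)\int_u^v g(s)V(s,u,a)\,ds .
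$$

Every term on the right is $O(\varepsilon)$, which proves the bound.

If $\varepsilon=0$, divide by $(b-v)(u-a)$ and let $u\downarrow a$ and $v\uparrow b$. This gives $K(b,a)=0$. The converse follows from Eq. (2). ∎

To restore GKSL form we use the depolarizing generator $\mathcal L_{\rm dep}[\rho]=\operatorname{Tr}(\rho)\,\mathbb 1/d-\rho$.

**Lemma 7.** *Adding $\gamma\mathcal L_{\rm dep}$ to a generator does not change whether it is NCGD. If $\mathcal L$ is GKSL and $\mathcal N$ is a generator with $\|\mathcal N\|\le\eta$, then $\mathcal L+\mathcal N+d^2\eta\,\mathcal L_{\rm dep}$ is GKSL.*

*Proof.* The $pc$ and $cp$ blocks of $\mathcal L_{\rm dep}$ vanish, and its $cc$ block is $-1$. Adding $\gamma\mathcal L_{\rm dep}$ therefore multiplies $K(t,s)$ by $e^{-\gamma(t-s)}$, and Lemma 6 gives the first claim.

With $F_{d^2}=\mathbb 1/\sqrt d$, the maps $\rho\mapsto F_i\rho F_j^\dagger$ are orthonormal in the Frobenius inner product. The $D$ matrix of $\mathcal N$ is a submatrix of its coefficients in this basis. Its norm is thus at most the Frobenius norm of $\mathcal N$, which is at most $d\eta$. The $D$ matrix of $\mathcal L_{\rm dep}$ is $1/d$ times the identity, and the second claim follows. ∎

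### A.2 The equivalence

Let $\nabla=\mathcal L_{cc}-d/dt$. For any matrix function $B$,

$$
-\partial_s\big[U(t,s)B(s)\big]=U(t,s)(\nabla B)(s),
$$

and hence $\Gamma_j(t)=(-\partial_s)^jK(t,s)|_{s=t}$. Since $K$ is analytic, Lemma 6 shows that NCGD is equivalent to $\Gamma_j\equiv0$ for all $j\ge0$. It remains to show that the conditions with $j\le J$ imply the others.

Work over the field of quotients of analytic functions on $[0,1]$. Let $M_j$ be the span over this field of the columns of $\mathcal L_{cp},\nabla\mathcal L_{cp},\dots,\nabla^j\mathcal L_{cp}$. The Leibniz rule gives $\nabla M_j\subseteq M_{j+1}$. Thus if $M_j=M_{j-1}$, this space is invariant under $\nabla$ and all later spaces equal it.

We have $\dim M_0=k_g$. If $\Gamma_0,\dots,\Gamma_J$ vanish, then $M_J\subseteq\ker\mathcal L_{pc}$, so

$$
\dim M_J\le\ell-k_d=k_g+J-1 .
$$

The dimension therefore fails to increase at one of the first $J$ steps. Hence every $M_j$ lies in $\ker\mathcal L_{pc}$, and every $\Gamma_j$ vanishes. ∎

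### A.3 Example: the last condition is needed

Fix an orthonormal basis $c_1,\dots,c_\ell$ of $\mathcal B_c$. Let $S$ be the shift $Sc_k=c_{k+1}$, with $Sc_\ell=0$. Choose:

- $\mathcal L_{pp}=0$ and $\mathcal L_{cc}=S$;
- $\mathcal L_{cp}$ with range $\operatorname{span}(c_1,\dots,c_{k_g})$;
- $\mathcal L_{pc}$ with traceless outputs and kernel $\operatorname{span}(c_1,\dots,c_{\ell-k_d})$.

Then $\mathcal L_{pc}S^j\mathcal L_{cp}$ vanishes for $j<J$ but not for $j=J$. Adding $\gamma\mathcal L_{\rm dep}$ replaces $S$ by $S-\gamma$, which does not change the first nonzero $\Gamma_j$. For large $\gamma$ the generator is GKSL by Lemma 7. ∎

## B Proof of Theorem 4

In this appendix, constants depend only on $d$, $r$ and $M$.

### B.1 Structure lemma

Let $P_Z$ be the orthogonal projector onto a subspace $Z$. We use two standard facts.

- If $\dim Z=\dim W$, then $\|P_Z-P_W\|=\|(1-P_W)P_Z\|$. Both sides equal the sine of the largest principal angle.
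- John's theorem [17]: every compact convex set $G=-G$ in $\mathbb R^\ell$ satisfies $E\subseteq G\subseteq\sqrt\ell\,E$ for some centered, possibly degenerate, ellipsoid $E$.

**Lemma 8.** *Let $G=-G$ be a nonempty compact convex subset of $\mathcal B_c$, and let $0<\delta\le1$. Let $k\ge0$ be the largest integer for which some $k$-dimensional subspace $Z$ has its centered ball of radius $\delta^k$ contained in $G$. For any such $Z$,*

$$
\|(1-P_Z)y\|\le\sqrt\ell\,\delta\,\big(\delta^k+\|y\|\big)\qquad\text{for all }y\in G .
$$

*Proof.* The case $k=\ell$ is trivial. Otherwise let $\sigma_1\ge\dots\ge\sigma_\ell$ be the semi-axes of $E$, and let $W$ be the span of its first $k$ axes. Maximality of $k$ gives $\sigma_{k+1}<\delta^{k+1}$. Hence

$$
\|(1-P_W)y\|\le\sqrt\ell\,\delta^{k+1}\qquad\text{for all }y\in G .
$$

Applying this to the ball in $Z$ gives $\|P_Z-P_W\|\le\sqrt\ell\,\delta$. The claim follows from the triangle inequality. ∎

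### B.2 Upper bound

If $\varepsilon=0$, take $\mathcal L'=\mathcal L$. If $\varepsilon$ exceeds a fixed threshold, take $\mathcal L'=0$ and enlarge $C$. We may therefore assume that

$$
\delta=\varepsilon^\alpha,\qquad h=\delta^{1/r}
$$

are positive and sufficiently small. Note that $\varepsilon/h^2=\delta^{\ell+1}$.

**Step 1: approximating the kernel.** We construct functions $\tilde f$ and $\tilde g$ such that

$$
\|\tilde f-f\|\le C\delta,\qquad\|\tilde g-g\|\le C\delta,\qquad
\|\tilde f(t)\tilde g(s)\|\le C\delta^{\ell+1}\quad(s\le t).\tag{3}
$$

Suppose that $\varphi$ has $r+1$ bounded derivatives on an interval of length $2rh$, and let $u_0,\dots,u_r$ be nodes in it with spacing $h$. Differentiating the Lagrange interpolation polynomial gives, at any point $s$ of the interval,

$$
\dot\varphi(s)=h^{-1}\sum_{j=0}^r w_j\,\varphi(u_j)+O(h^r),\qquad|w_j|\le C .
$$

Indeed, the formula is exact for polynomials of degree at most $r$, and the Taylor remainder at the nodes is $O(h^{r+1})$. It applies to $X(\cdot,a)$ and $Y(b,\cdot)$, which have $r+1$ bounded derivatives by Eq. (1).

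Let $\hat s$ be the point of $[rh,1-rh]$ nearest to $s$, and define $\hat t$ in the same way. Put $a=\hat s-rh$ and $b=\hat t+rh$. For small $h$, the matrices $T(s,a)$ and $T(b,t)$ are within $1/2$ of the identity. With $w_j$ and $w_j'$ the weights for the respective nodes, set

$$
\begin{aligned}
\tilde g(s)&=h^{-1}\sum_j w_j\,X(\hat s-jh,a)\;T(s,a)^{-1},\\
\tilde f(t)&=-T(b,t)^{-1}\,h^{-1}\sum_j w_j'\,Y(b,\hat t+jh).
\end{aligned}
$$

By Eq. (1), these differ from $g(s)$ and $f(t)$ by $O(h^r)=O(\delta)$.

If $s\le t$, then $\hat s\le\hat t$. Lemma 6 therefore applies to every product $YX$ in $\tilde f(t)\tilde g(s)$, and gives the bound $C\varepsilon/h^2=C\delta^{\ell+1}$. This proves (3).

**Step 2: almost nested subspaces.** Let $G(t)$ be the closed convex hull of

$$
\{\tilde g(s)x:\ s\le t,\ \|x\|\le1\}.
$$

Let $k(t)$ and $Z(t)$ be given by Lemma 8. The sets $G(t)$ are uniformly bounded and increase with $t$, so $k(t)$ is nondecreasing.

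By (3), $\|\tilde f(t)y\|\le C\delta^{\ell+1}$ for all $y\in G(t)$. Applying this to the ball in $Z(t)$ gives

$$
\|\tilde f(t)P_{Z(t)}\|\le C\delta^{\ell+1-k(t)}\le C\delta .
$$

Lemma 8 gives $\|(1-P_{Z(t)})\tilde g(t)\|\le C\delta$. Using (3) again,

$$
\|f(t)P_{Z(t)}\|\le C\delta,\qquad\|(1-P_{Z(t)})g(t)\|\le C\delta .\tag{4}
$$

Now let $s\le t$, and let $x\in Z(s)$ be a unit vector. Then $\delta^{k(s)}x\in G(t)$, and Lemma 8 yields

$$
\|(1-P_{Z(t)})P_{Z(s)}\|\le\sqrt\ell\,\delta\big(\delta^{k(t)-k(s)}+1\big)\le2\sqrt\ell\,\delta .\tag{5}
$$

**Step 3: exactly nested subspaces.** The nonempty level sets of $k(t)$ are consecutive intervals $I_1,\dots,I_m$, possibly single points, with $m\le\ell+1$. Choose $t_i\in I_i$ and put $Z_i=Z(t_i)$. Going backwards in time, define

$$
R_m=Z_m,\qquad R_i=P_{R_{i+1}}Z_i\subseteq R_{i+1}.
$$

Let $\eta_i=\|P_{R_i}-P_{Z_i}\|$, so that $\eta_m=0$. By (5),

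$$
\|(1-P_{R_{i+1}})P_{Z_i}\|\le\eta_{i+1}+2\sqrt\ell\,\delta .
$$

Whenever the right-hand side is below 1, we have $\dim R_i=\dim Z_i$ and $\eta_i$ equals the left-hand side. For small $\delta$, induction therefore gives $\eta_i\le2(m-i)\sqrt\ell\,\delta$.

Set $P(t)=P_{R_i}$ for $t\in I_i$. Since $Z(t)$ and $Z_i$ have the same dimension, (5) gives $\|P(t)-P_{Z(t)}\|\le C\delta$. Together with (4), we obtain

$$
\|f(t)P(t)\|\le C\delta,\qquad\|(1-P(t))g(t)\|\le C\delta,\qquad(1-P(t))P(s)=0\quad(s\le t).\tag{6}
$$

**Step 4: the new generator.** Let $\Pi(t)=U(t,0)P(t)U(0,t)$. Keep the diagonal blocks of $\mathcal L$ and replace

$$
\mathcal L_{cp}\to\Pi\,\mathcal L_{cp},\qquad\mathcal L_{pc}\to\mathcal L_{pc}(1-\Pi).
$$

The result is a generator, because both new blocks have traceless outputs. It has at most $\ell$ discontinuities, and by (6) it differs from $\mathcal L$ by at most $C\delta$.

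Its kernel is $f(t)(1-P(t))P(s)g(s)$, which vanishes for $s\le t$. It is thus NCGD by Lemma 6. If $\mathcal L$ is GKSL, adding $Cd^2\delta\,\mathcal L_{\rm dep}$ restores GKSL form by Lemma 7. This proves (a). ∎

### B.3 Lower bound

Let $\zeta\in\mathcal B_p$ be a traceless unit vector, and write $|x)(y|$ for the map $\rho\mapsto x\,(y|\rho)$. Divide $[0,1]$ into $3\ell-1$ equal slots. In each slot, let $\phi$ be a translate of one fixed smooth nonnegative bump of height 1, supported in the interior of the slot.

For $0<\delta<1$ put $h=\delta^{1/r}$, and let $\phi_h$ be $\phi$ compressed in time by the factor $h$ about the center of its slot. Let $\mathcal N(t)$ consist of the following pulses, one per slot:

1. An initial pulse $\delta\phi_h\,|c_1)(\zeta|$.
2. For each stage $k=1,\dots,\ell-1$ in turn, three consecutive pulses:
   - a detection $\phi\,|\zeta)(c_{k+1}|$;
   - a transfer $\delta\phi\,|c_{k+1})(c_k|$;
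   - a generation $\phi\,|c_k)(\zeta|$.
3. A final pulse $\delta\phi_h\,|\zeta)(c_\ell|$.

Put $\mathcal L=\mu(\mathcal N+d^2\mathcal L_{\rm dep})$, which is GKSL by Lemma 7. Since $\delta h^{-j}\le1$ for $j\le r$, a small $\mu>0$ independent of $\delta$ places $\mathcal L$ in the required class.

Apart from scalar damping, $U$ acts only in the transfer slots. Across the transfer slot of stage $k$ it acts as

$$
1+\beta\delta\,|c_{k+1})(c_k|,\qquad\beta=\mu\int\phi\,dt>0 .
$$

**The violation is small.** The coherence $c_k$ generated in stage $k$ is neither transferred nor detected afterwards. The coherence from the initial pulse lies in $\operatorname{span}(c_1,\dots,c_k)$ when the detection of stage $k$ occurs, so only the final pulse can see it. By then its $c_\ell$ component has acquired a factor $O(\delta^{\ell-1})$.

For $s<t$, the kernel $K(t,s)$ is therefore supported in a set of area at most $h^2$, where it is $O(\delta^{\ell+1})$. Equation (2) gives

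$$
\varepsilon\le C\delta^{\ell+1}h^2=C\delta^{1/\alpha}.\tag{7}
$$

**The distance is large.** Let $\mathcal L'$ be NCGD, with associated functions $f'$, $g'$ and $K'$. Suppose that $\sup_t\|\mathcal L-\mathcal L'\|\le\kappa_0\delta$ for a small constant $\kappa_0$. By Duhamel's formula, $\|K'-K\|\le C\kappa_0\delta$ for both orders of the arguments.

Choose continuity points of $\mathcal L'$,

$$
s_0<t_1<s_1<\dots<t_{\ell-1}<s_{\ell-1}<t_\ell ,
$$

at which the relevant bump is at least $1/2$. Here $s_0$ lies in the initial pulse and $t_\ell$ in the final one. The points $t_k$ and $s_k$ lie in the detection and generation pulses of stage $k$.

Propagating backwards across the transfer slot, we find that $U(t_k,s_k)c_k$ equals $c_k-\beta\delta c_{k+1}$ times a scalar of size at least 1. Hence

$$
\|K(t_k,s_k)\zeta\|\ge\mu^2\beta\delta/4,\qquad1\le k<\ell .
$$

Put $y_k=g'(s_k)\zeta$. For small $\kappa_0$, it follows that $f'(t_k)y_k\neq0$ for $1\le k<\ell$. Also $y_0\ne0$, because $\|\mathcal L_{cp}(s_0)\zeta\|\ge\mu\delta/2$. On the other hand, Lemma 6 gives $f'(t_k)y_j=0$ whenever $j<k$.

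The vectors $y_0,\dots,y_{\ell-1}$ are therefore linearly independent and span $\mathcal B_c$. Since $f'(t_\ell)$ annihilates all of them, $\mathcal L'_{pc}(t_\ell)=0$. For small $\kappa_0$, this contradicts $\|\mathcal L_{pc}(t_\ell)\|\ge\mu\delta/2$.

Every NCGD generator is thus at distance more than $\kappa_0\delta$ from $\mathcal L$. In particular $\varepsilon>0$, and (7) proves (b) on letting $\delta\to0$. ∎

These smooth CGD generators have $\Gamma_j\equiv0$ for all $j$, because $\mathcal L_{cp}$ and $\mathcal L_{pc}$ have disjoint supports. Analyticity in Theorem 2 therefore cannot be weakened to smoothness.

## C Proof of Theorem 5

### C.1 Upper bound

Rescale time so that $\tau=1$, and put $\Lambda=e^{\mathcal L}$. Constants now depend only on $d$. By the criterion for constant generators, the constant NCGD generators form a closed cone.

It suffices to find $\mathcal L'$ within $C\delta$ of $\mathcal L$ for every sufficiently small $\delta>0$ with $\delta^{\ell+1}\ge\varepsilon_\tau$. Large $\varepsilon_\tau$ is covered by $\mathcal L'=0$, and the case $\varepsilon_\tau=0$ follows by closedness.

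Decomposing $(\Lambda^n)_{pc}$ according to the first return to $\mathcal B_p$ gives

$$
T_{n+1}-T_nT_1=\sum_{j=0}^{n-1}T_{n-1-j}\;\Lambda_{pc}\Lambda_{cc}^j\Lambda_{cp}.\tag{8}
$$

Since $T_0=1$, this system is triangular. By induction, $\|\Lambda_{pc}\Lambda_{cc}^j\Lambda_{cp}\|\le C\delta^{\ell+1}$ for $j<\ell$.

Let $G$ be the convex hull of

$$
\{\Lambda_{cc}^j\Lambda_{cp}x:\ 0\le j<\ell,\ \|x\|\le1\}.
$$

Then $\|\Lambda_{pc}y\|\le C\delta^{\ell+1}$ for $y\in G$, and the Cayley–Hamilton theorem gives $\Lambda_{cc}G\subseteq CG$. Take $k$ and $Z$ from Lemma 8, and put $P=P_Z$.

For a unit vector $x\in Z$, both $\delta^kx$ and $\delta^k\Lambda_{cc}x/C$ belong to $G$. Using the bound on $\Lambda_{pc}$ for the first, and Lemma 8 for the second and for the vectors $\Lambda_{cp}x'$ with $\|x'\|\le1$, we obtain

$$
\|\Lambda_{pc}P\|\le C\delta,\qquad\|(1-P)\Lambda_{cc}P\|\le C\delta,\qquad\|(1-P)\Lambda_{cp}\|\le C\delta .
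$$

Subtract these three sub-blocks from $\Lambda$. The resulting map $\Lambda'$ preserves the trace and leaves both $Z$ and $\mathcal B_p\oplus Z$ invariant.

We have $\|\Lambda-1\|\le e^{1/2}-1<2/3$, so $\|\Lambda'-1\|\le3/4$ for small $\delta$. On this ball the logarithmic series is Lipschitz with constant 4, and $\log\Lambda=\mathcal L$. Hence $\mathcal L'=\log\Lambda'$ is a generator within $C\delta$ of $\mathcal L$.

The generator $\mathcal L'$ leaves the same two subspaces invariant. Thus $\mathcal L'_{cp}$ maps into $Z$, $\mathcal L'_{cc}$ preserves $Z$, and $\mathcal L'_{pc}$ annihilates $Z$. Its kernel vanishes, so it is NCGD. If needed, Lemma 7 restores GKSL form at an additional cost $O(\delta)$. ∎

### C.2 Optimality

Let $\mathcal N=|c_1)(\zeta|+S+|\zeta)(c_\ell|$, with $S$ extended by zero on $\mathcal B_p$. Then $\|\mathcal N\|=1$, and $\mathcal N$ is CGD because its $\Gamma_{\ell-1}$ is nonzero.

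Consider the GKSL generators $\delta(\mathcal N+d^2\mathcal L_{\rm dep})$. Their distance from the closed cone of constant NCGD generators is a fixed positive multiple of $\delta$. Their kernel is

$$
K(t,s)=\delta^{\ell+1}\,\frac{(t-s)^{\ell-1}}{(\ell-1)!}\,e^{-\delta d^2(t-s)}\,|\zeta)(\zeta| .
$$

For $\tau=1$, Eq. (2) then gives $\varepsilon_\tau=O(\delta^{\ell+1})$. The exponent $1/(\ell+1)$ is therefore optimal.

Finally, for small $\delta$ let

$$
\mathcal L=\log(1+\delta\mathcal N)+2d^2\delta\,\mathcal L_{\rm dep},
$$

which is GKSL by Lemma 7. Since $\mathcal N$ commutes with $\mathcal L_{\rm dep}$, the product $\Lambda_{pc}\Lambda_{cc}^j\Lambda_{cp}$ is a nonzero multiple of

$$
(c_\ell|(1+\delta S)^jc_1)\,|\zeta)(\zeta| .
$$

This vanishes for $j<\ell-1$ but not for $j=\ell-1$. By Eq. (8), the generator passes the tests $n=1,\dots,\ell-1$ and fails the test $n=\ell$. ∎
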